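\documentclass[reqno,12pt]{article}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\E}{\mathbf{E}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\wt}{\widetilde}
\newcommand{\les}{\lesssim}
\newcommand{\norm}[1]{\Vert #1 \Vert}
\newcommand{\wei}[1]{\langle #1 \rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{A Short Construction of Stable Directions for Degenerate Excited
States of Nonlinear Schr\"odinger Equations}
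\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the cubic Schr\"odinger equation on $\R^3$ with a radial potential
that has a simple ground state and a triply degenerate excited state.
Gustafson and Phan showed that a small nonlinear excited state, plus any small
and localized wave in the continuous spectral subspace of its linearization,
is the asymptotic profile of a solution. We give a short proof of this
theorem, for both branches of excited states and in both the resonant and
non-resonant cases. The only dispersive estimate we quote is the one for the
scalar operator $-\Delta+V$. Decay of the linearized flow follows from a
scalar convolution inequality, the modes near zero are handled by symmetry,
and the solution is found by a contraction with fixed projections.
\end{abstract}

\section{Introduction}

This paper concerns solutions $\psi:\R^3\times[0,\infty)\to\C$ of
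\begin{equation}\label{NSE}
 i\partial_t\psi=H_0\psi+\la|\psi|^2\psi,\qquad H_0=-\Delta+V,\qquad
 \la=\pm1,
\end{equation}
where the potential $V$ is real, bounded, and decays at infinity. A standing
wave $e^{-iEt}Q(x)$ solves \eqref{NSE} when
\begin{equation}\label{Q.eqn}
 H_0Q+\la|Q|^2Q=EQ.
\end{equation}
Small solutions of \eqref{Q.eqn} bifurcate from the eigenvalues of $H_0$.
Our interest is in those coming from a degenerate eigenvalue $e_1$ above the
lowest one, the \emph{nonlinear excited states}. The setting is that of
Gustafson and Phan \cite{GP}.

\medskip\noindent{\bf Assumption A1:}
\textit{$V$ is radial, and $e_1<0$ is an eigenvalue of $H_0$ whose eigenspace
$\bV$ has an orthonormal basis $\phi_j(x)=x_j\varphi(|x|)$, $j=1,2,3$, with
$\varphi$ real.}

\medskip
Put $I=\int\phi_1^2\phi_2^2$, and let
$S_\alpha u(x)=e^{-i\alpha}u(\Gamma_\alpha x)$, where $\Gamma_\alpha$ is the
rotation by the angle $\alpha$ about the $x_3$ axis. The next statement
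describes the two branches found in \cite{GP}. We prove it in
Section~\ref{Exi}, so that nothing needs to be quoted from that paper.

\begin{theorem}[The excited states]\label{ex.sol}
There is $c_0>0$ with the following property. If $E-e_1=\la\ep^2$ and $\ep>0$
is small, the solutions of \eqref{Q.eqn} with $0<\norm{Q}_{H^2}\le c_0$ form
exactly two orbits under phase rotations and spatial rotations. These orbits
are generated by solutions
\[
 Q_E=\frac{\ep}{\sqrt{3I}}\,\phi_1+O_{H^2}(\ep^3),\qquad
 \wt Q_E=\frac{\ep}{\sqrt{4I}}\,(\phi_1+i\phi_2)+O_{H^2}(\ep^3),
\]
where $Q_E$ is real and $S_\alpha\wt Q_E=\wt Q_E$ for all $\alpha$.
\end{theorem}

Solutions that start near a small nonlinear \emph{ground} state are known to
relax to the ground state family. See \cite{SW} for one eigenvalue,
\cite{TY1} for two simple eigenvalues, and \cite{GW} for a degenerate excited
level. Excited states are expected to be unstable. Nevertheless Tsai and Yau
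\cite{TY2} constructed finite-codimension families of solutions converging to
them when $e_1$ is simple, and \cite{GP} extended the construction to the
degenerate case. Related invariant manifolds near unstable solitons are built
in \cite{Sch,Be,MY}.

These \emph{stable directions} are described by the linearized operator
\[
 \cL_Qh=-i\{(H_0-E+2\la|Q|^2)h+\la Q^2\bar h\}.
\]
Its continuous spectral subspace $\E_c(\cL_Q)$ consists of the functions that
are symplectically orthogonal to all of its generalized eigenfunctions (see
Section~\ref{ND}). The remaining hypotheses are as follows.

\medskip\noindent{\bf Assumption A2:}
\textit{Besides $e_1$, the only eigenvalue of $H_0$ is $e_0<e_1$, and
$e_0\ne2e_1$.}

\medskip\noindent{\bf Assumption A3:}
\textit{$|V(x)|\le C(1+|x|)^{-\beta}$ for some $\beta>3$, and zero is neither
an eigenvalue nor a resonance of $H_0$.}

\medskip
Assumption A3 is weaker than its counterpart in \cite{GP}, which requires
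faster decay and bounds on derivatives of $V$. Let $\phi_0>0$ be the
normalized ground state of $H_0$. Let $P_0$ and $P_1$ be the orthogonal
projections onto $\C\phi_0$ and $\bV$, and let $P_c=1-P_0-P_1$. The case
$e_0<2e_1$ is called \emph{resonant}, and the case $e_0>2e_1$
\emph{non-resonant}.

\medskip\noindent{\bf Assumption A4} (Fermi Golden Rule){\bf :}
\textit{In the resonant case there is $\la_0>0$ such that, for all
$\phi\in\bV$,}
\[
 \Lambda(\phi):=\lim_{\rho\to0+}\Im\big(\phi_0\phi^2,
 (H_0-2e_1+e_0-i\rho)^{-1}P_c\,\phi_0\phi^2\big)\ge\la_0\norm{\phi}_{L^2}^4.
\]

\begin{theorem}[Stable directions]\label{m-theorem}
Assume A1--A4. There is $\ep_0>0$, and for each $0<\ep\le\ep_0$ there are
$\delta_0>0$ and $C(\ep)$, with the following property. Let $Q$ be a
nonlinear excited state with $E-e_1=\la\ep^2$, and let
\[
 \eta_\infty\in W^{2,1}\cap H^2\cap\E_c(\cL_Q),\qquad
 \norm{\eta_\infty}_{W^{2,1}\cap H^2}\le\delta<\delta_0.
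\]
Then \eqref{NSE} has a solution $\psi\in C([0,\infty);H^2)$ such that
\begin{equation}\label{main.est}
 \big\Vert\psi(t)-e^{-iEt}[Q+e^{t\cL_Q}\eta_\infty]\big\Vert_{H^2}
 \le C(\ep)\,\delta^2(1+t)^{-1},\qquad t\ge0.
\end{equation}
Moreover $\norm{\psi(t)-e^{-iEt}Q}_{L^p}\to0$ as $t\to\infty$, for
$2<p\le\infty$.
\end{theorem}

This is the main theorem of \cite{GP}, with $\delta^2$ in place of
$\delta^{7/4}$. The proof in \cite{GP} follows the plan of \cite{TY2}. It
determines the spectrum of $\cL_Q$ on each branch, and excludes embedded
eigenvalues and threshold resonances. It then estimates the resolvent and two
of its derivatives along the continuous spectrum, and obtains decay from the
$L^p$ boundedness of matrix wave operators \cite{Cu}. Finally it solves
modulation equations with time-dependent projections. Three observations let
us dispense with these steps.

\begin{itemize}
\item[(a)] In the resonant case we need only the \emph{existence} of one
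eigenvalue with real part $-\gamma\les-\ep^4$, and Brouwer's theorem provides
it. Orthogonality to its eigenfunction expresses the $\phi_0$ component of a
linear wave in terms of the $P_c$ component. Duhamel's formula then gives a
scalar convolution inequality whose kernel has integral
$O(\ep^2+\ep^4\gamma^{-1/2})=O(\ep^2)$. This inequality yields decay and
boundedness of the flow. It also shows that no eigenvalue has been missed.
\item[(b)] The six modes near zero need not be computed. For $Q_E$ the
symmetry directions form a Lagrangian subspace of them. For $\wt Q_E$ the
group $S_\alpha$ splits them into three invariant planes.
\item[(c)] With fixed projections, only one term in the nonlinear problem
decays too slowly. That term is a time derivative, up to acceptable errors.
\end{itemize}

Several ingredients are borrowed. The fixed point equation for the resonant
eigenvalue is that of \cite{TY2,GP}, and the factor $\gamma^{-1/2}$ appears
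there in a resolvent bound \cite[Lemma 2.3]{TY2}. Duhamel arguments for
dispersive estimates go back to \cite{JSS}. The spaces $L^1\cap L^2$ and
$L^2+L^\infty$ are used in this way in \cite{RSS}, and a convolution approach
to matrix Hamiltonians, based on Wiener's theorem, is developed in \cite{Be}.
Passing from local smoothing to $L^2$ bounds is Kato's idea \cite{Ka}. The
cancellation behind (c) is the one that underlies modulation theory
\cite{SW}, and our use of symmetry is standard in equivariant bifurcation
theory \cite{GSS}. The $L^{p'}\to L^p$ estimates for $e^{t\cL_Q}$ proved in
\cite{GP} are not needed here, and we do not reprove them.

\section{Notation and basic estimates}\label{ND}

\begin{itemize}
\item[(1)] We write $(f,g)=\int\bar f\cdot g$, $\wei{t}=1+|t|$, and
$\norm{\cdot}_p$ for the $L^p$ norm. In Sections~\ref{ND}--\ref{sp.an},
constants denoted by $C$ or implicit in $\les$ are independent of $\ep$.

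\item[(2)] Let $A=L^1\cap L^2$, and let $B=L^2+L^\infty$ be its dual. If
$\zeta\notin[0,\infty)$, then $(-\Delta-\zeta)^{-1}$ is convolution with an
$L^1$ function, so it is bounded on $L^1$ and on $B$. Since $V\in L^2$, the
eigenvalue equation gives $\phi_j\in A$ for $0\le j\le3$.

\item[(3)] We quote the following theorem of Goldberg and Schlag
\cite[Theorem 2]{GS}: under A3,
$\norm{e^{-itH_0}P_c}_{L^1\to L^\infty}\les|t|^{-3/2}$. (For such $V$ the
spectrum in $[0,\infty)$ is purely absolutely continuous.) Together with
unitarity on $L^2$, it gives
\begin{equation}\label{disp}
 \norm{e^{-itH_0}P_cf}_B\les\wei{t}^{-3/2}\norm{f}_A.
\end{equation}
By \eqref{disp} and Young's inequality,
\[
 \Big\Vert\int e^{itH_0}P_cg(t)\,dt\Big\Vert_2^2
 \les\iint\wei{t-s}^{-3/2}\norm{g(t)}_A\norm{g(s)}_A\,ds\,dt
 \les\norm{g}_{L^2_tA}^2.
\]
By duality,
\begin{equation}\label{smooth}
 \norm{e^{-itH_0}P_cf}_{L^2_tB}\les\norm{f}_2.
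\end{equation}

\item[(4)] Set $\norm{u}_Y=\norm{(1-\Delta)u}_B$. Then
\begin{equation}\label{prod}
 \norm{u}_B\le\norm{u}_\infty\les\norm{u}_Y\les\norm{u}_{H^2},\qquad
 \norm{uv}_{H^2}\les\norm{u}_Y\norm{v}_{H^2}.
\end{equation}
To see this, write $u=u'+u''$ with $(1-\Delta)u'\in L^2$ and
$(1-\Delta)u''\in L^\infty$. Then $u'$ belongs to the algebra
$H^2\subset L^\infty$. Also $u''$, $\nabla u''$ and $\Delta u''$ are bounded,
because the kernel of $(1-\Delta)^{-1}$ and its gradient are integrable. Now
expand $\Delta(u''v)$.

\item[(5)] Let $\E=L^2(\R^3,\C^2)$ and $\cC(u_1,u_2)=(\bar u_2,\bar u_1)$. We
identify a scalar function $h$ with the vector $(h,\bar h)$, so that scalar
functions are the vectors fixed by $\cC$. The projections $P_0,P_1,P_c$ act
on each component. With
$\sigma_1=\left[\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right]$ and
$\sigma_3=\left[\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right]$, the
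complexification of $\cL_Q$ is $L=L_Q=L_0+W$, where
\[
 L_0=-i\sigma_3(H_0-E),\qquad
 W=-i\la\begin{bmatrix}2|Q|^2&Q^2\\-\bar Q^2&-2|Q|^2\end{bmatrix}.
\]
It has domain $H^2$, commutes with $\cC$, and generates a strongly continuous
group on $\E$ and on $H^2$.

\item[(6)] The symplectic form is $\om(u,v)=\frac1{2i}(u,\sigma_3v)$. For
scalar functions, $\om(h,k)=\Im(h,k)$. Since $L^*=-\sigma_3L\sigma_3$,
\begin{equation}\label{ham}
 \om(Lu,v)=-\om(u,Lv),
\end{equation}
and so $e^{tL}$ preserves $\om$. We define $\E_c=\E_c(\cL_Q)$ to be the set
of $u$ such that $\om(\Phi,u)=0$ for every generalized eigenfunction $\Phi$
of $L$. This is the space used in \cite{GP}, written in the variables
$(h,\bar h)$ instead of $(\Re h,\Im h)$.
\end{itemize}

\section{The Two Branches of Excited States}\label{Exi}

We prove Theorem~\ref{ex.sol}. Write $Q=z\cdot\phi+\chi$, with $z\in\C^3$,
$\phi=(\phi_1,\phi_2,\phi_3)$ and $\chi\perp\bV$. The component of
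\eqref{Q.eqn} orthogonal to $\bV$ is
\[
 \chi=-\la(H_0-E)^{-1}(1-P_1)|Q|^2Q.
\]
By the analytic implicit function theorem, for small $z$ this has a unique
small solution $\chi(z)=O(|z|^3)$ in $H^2$. It is real-analytic in $z$, with
bounds uniform for $E$ near $e_1$. By uniqueness, the map
$\cQ(z)=z\cdot\phi+\chi(z)$ is equivariant under $O(3)$, phase rotations and
complex conjugation. The remaining equation is
\[
 G(z)=\ep^2z,\qquad G_j(z):=\big(\phi_j,|\cQ(z)|^2\cQ(z)\big),
\]
and $G$ commutes with the same symmetries.

Let $z\ne0$. After a phase rotation, $\sum z_j^2\ge0$, which means that
$\Re z\perp\Im z$ and $|\Re z|\ge|\Im z|$. After a spatial rotation,
$z=(a,ib,0)$ with $a\ge b\ge0$ and $a>0$. The real plane of vectors
$(a,ib,0)$ is the common fixed set of the two symmetries
$z\mapsto(\bar z_1,-\bar z_2,\pm\bar z_3)$, so $G$ preserves it. The
coordinate reflections and $z\mapsto i(\bar z_2,\bar z_1,\bar z_3)$ act on
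this plane by changing the signs of $a$ and $b$ and by exchanging them. Hence
\[
 G(a,ib,0)=\big(a\,g(a^2,b^2),\ ib\,g(b^2,a^2),\ 0\big)
\]
for a real-valued analytic function $g$. Since $\int\phi_1^4=3I$, the cubic
part of $G$ gives $g(s,t)=I(3s+t)+O(s^2+t^2)$.

If $b>0$, the equation forces $g(a^2,b^2)=g(b^2,a^2)$. Then $a=b$, because
$(\partial_s-\partial_t)g$ is close to $2I>0$. Thus either $b=0$ and
$g(a^2,0)=\ep^2$, or $b=a$ and $g(a^2,a^2)=\ep^2$. Each of these equations
has exactly one small positive root $a$, equal to $\ep/\sqrt{3I}+O(\ep^3)$
and $\ep/\sqrt{4I}+O(\ep^3)$ respectively. We obtain $Q_E=\cQ(a,0,0)$ in the
first case and $\wt Q_E=\cQ(a,ia,0)$ in the second. Their symmetries follow
from the equivariance of $\cQ$. The two orbits are distinct, since
$\sum z_j^2$ vanishes on the second only. \hfill$\Box$

\section{Analysis of the Linearized Operator}\label{sp.an}

Theorem~\ref{m-theorem} is invariant under phase and spatial rotations, so
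from now on $Q=Q_E$ or $Q=\wt Q_E$, and $\ep$ is small. Except in
Lemma~\ref{neutral}, we use only that $Q=\ep v+O_{H^2}(\ep^3)$ for a fixed
nonzero $v\in\bV$. In particular, the other lemmas also apply to $\bar Q$.
Since $\norm{Q^2}_1+\norm{Q^2}_\infty\les\ep^2$,
\begin{equation}\label{W.est}
 \norm{Wu}_A\les\ep^2\norm{u}_B.
\end{equation}

\subsection{Eigenvalues in the Spectral Gap}

The spectrum of $L_0$ consists of the rays $\pm i[|E|,\infty)$, the triple
eigenvalues $\pm i\ep^2$, and the simple eigenvalues $\pm i\kappa$, where
$\kappa=E-e_0$. Fix a small circle about $0$, independent of $\ep$, and let
$\Pi_1$ be the Riesz projection of $L$ for this circle. In the non-resonant
case, $\pm i\kappa$ lie in the gap between the rays. We then fix two small
circles of equal radius about $\pm i(e_1-e_0)$, and let $\Pi_0$ be the Riesz
projection for their union. In the resonant case we set $\Pi_0=0$. Let $\E_j$
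be the range of $\Pi_j$.

\begin{lemma}\label{gap}
For $j=1$, and also for $j=0$ in the non-resonant case,
\begin{equation}\label{Pi.est}
 \norm{(\Pi_j-P_j)u}_2\les\ep^2\norm{u}_B.
\end{equation}
The projections $\Pi_j$ commute with $\cC$, and $\ker\Pi_j$ is the
$\om$-orthogonal complement of $\E_j$. We have $\dim\E_1=6$, and $e^{tL}$ is
bounded on $\E_0$ uniformly in $t\in\R$.
\end{lemma}

\begin{proof}
The circles are at distance $\gtrsim1$ from the spectrum of $L_0$. So
$(z-L_0)^{-1}$ and $(z-L)^{-1}$ are uniformly bounded on $\E$ for $z$ on the
circles. The identity
\[
 (H_0-\zeta)^{-1}=[1-(H_0-\zeta)^{-1}V](-\Delta-\zeta)^{-1}
\]
and the boundedness of $V:B\to L^2$ show that $(z-L_0)^{-1}$ is also
uniformly bounded in the norm of $B$. Now \eqref{Pi.est} follows from
\eqref{W.est} and
\[
 \Pi_j-P_j=\frac1{2\pi i}\oint(z-L)^{-1}W(z-L_0)^{-1}\,dz.
\]
The same formula, applied to one circle at a time, shows that each circle
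encloses as many eigenvalues of $L$ as of $L_0$, counted with multiplicity.

The contours are symmetric under $z\mapsto\bar z$, so $\Pi_j$ commutes with
$\cC$. Each circle is symmetric under $z\mapsto-\bar z$, so
$L^*=-\sigma_3L\sigma_3$ gives $\om(\Pi_ju,u')=\om(u,\Pi_ju')$. This
identifies $\ker\Pi_j$. The spectrum of $L$ is also symmetric under
$z\mapsto-\bar z$. Hence, in the non-resonant case, the single simple
eigenvalue in each of the circles about $\pm i(e_1-e_0)$ is purely imaginary.
\end{proof}

In the next lemma we work with scalar functions and write $\cL=\cL_Q$. The
scalar functions in $\E_1$ form a real space of dimension six, on which $\om$
is non-degenerate by Lemma~\ref{gap}.

\begin{lemma}[Modes near zero]\label{neutral}
This space is a direct sum $N\oplus N'$ of $\om$-orthogonal $\cL$-invariant
subspaces, and $e^{t\cL}$ is bounded on $N'$ uniformly in $t\in\R$. There is
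a subspace $T\subset N\cap\ker\cL$ with the following properties.
\begin{itemize}
\item[\textup{(i)}] There is a smooth family $Q_r\in H^2\cap L^1$ of
solutions of \eqref{Q.eqn}, defined for small $r\in T$, such that
$Q_r=Q+r+O(|r|^2)$.
\item[\textup{(ii)}] $\cL N\subset T$. If $Z_1,\dots,Z_d$ is a basis of $T$,
then $|\cL n|\le C(\ep)\sum_j|\om(Z_j,n)|$ for all $n\in N$.
\end{itemize}
\end{lemma}

\begin{proof}
In each case we choose a smooth manifold in $H^2$ of solutions through $Q$,
and let $T$ be its tangent space at $Q$. Differentiating \eqref{Q.eqn} gives
$T\subset\ker\cL\subset\E_1$. Parametrizing the manifold by $T$ gives (i);
smoothness in $L^1$ follows from
$Q_r=-(-\Delta-E)^{-1}(VQ_r+\la|Q_r|^2Q_r)$.

For (ii) it suffices to check that $T$ is Lagrangian in $N$, that is,
\begin{equation}\label{Lag}
 T=\{n\in N:\ \om(Z,n)=0\text{ for all }Z\in T\}.
\end{equation}
Indeed, $\om(Z,\cL n)=-\om(\cL Z,n)=0$ then gives $\cL n\in T$. The
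inequality holds because $\cL$ vanishes on the common kernel in $N$ of the
functionals $\om(Z_j,\cdot)$.

\emph{The case $Q=Q_E$.} Take the three-dimensional orbit
$\{e^{i\alpha}\cQ(ay):\alpha\in\R,\ y\in S^2\}$. Its tangent space is spanned
by $iQ$ and by two real functions $Z_2,Z_3$, obtained by varying $y$. We have
$\om(Z_2,Z_3)=0$ because these functions are real. We have
$\om(iQ,Z_j)=-(Q,Z_j)=0$ because rotations preserve the $L^2$ norm. So $\om$
vanishes on $T$, and \eqref{Lag} holds with $N$ the whole six-dimensional
space and $N'=0$.

\emph{The case $Q=\wt Q_E$.} Take the circle $\{e^{i\alpha}Q\}$, so that
$T=\R\,iQ$. The group $S_\alpha$ preserves $\om$ and commutes with $\cL$,
hence with $\Pi_1$. By \eqref{Pi.est}, $\Pi_1$ maps $\bV$ isomorphically onto
our six-dimensional space. On the real planes
\[
 \C(\phi_1+i\phi_2),\qquad\C\phi_3,\qquad\C(\phi_1-i\phi_2),
\]
$S_\alpha$ acts as multiplication by $1$, $e^{-i\alpha}$ and $e^{-2i\alpha}$.
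These real representations have no irreducible component in common. By
Schur's lemma, the images of the three planes under $\Pi_1$ are
$\cL$-invariant and mutually $\om$-orthogonal. In particular $\om$ is
non-degenerate on each of them. Let $N$ be the first image. It contains $iQ$,
which is fixed by $S_\alpha$, so \eqref{Lag} holds. Let $N'$ be the sum of
the other two images. On each of these, $e^{t\cL}$ commutes with all
rotations and preserves the area form $\om$, so it is itself a rotation.
\end{proof}

\subsection{An Eigenvalue in the Resonant Case}

Let $\Phi^0=(\phi_0,0)\in\E$, so that $L_0\Phi^0=i\kappa\Phi^0$.

\begin{lemma}\label{res}
If $e_0<2e_1$, then $L$ has an eigenvalue $\mu=i\kappa+O(\ep^2)$ with
$\gamma:=-\Re\mu\gtrsim\ep^4$. It has an eigenfunction of the form
\begin{equation}\label{Phi}
 \Phi=\Phi^0+\Phi'-\int_0^\infty e^{s\mu}e^{-sL_0}P_cW\Phi\,ds,\qquad
 \norm{\Phi'}_A+\norm{W\Phi}_A\les\ep^2.
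\end{equation}
\end{lemma}

\begin{proof}
Let $P'$ be $P_0+P_1$ minus the orthogonal projection onto $\Phi^0$. On the
half disc $\bD=\{\mu:\Re\mu\le0,\ |\mu-i\kappa|\le\ep\}$ define
\[
 R(\mu)=(\mu-L_0)^{-1}P'-\int_0^\infty e^{s\mu}e^{-sL_0}P_c\,ds.
\]
By \eqref{disp}, $R(\mu):A\to B$ is uniformly bounded and norm continuous on
$\bD$. For $\Re\mu<0$ it equals $(\mu-L_0)^{-1}(P'+P_c)$. By \eqref{W.est} we
can define continuous functions on $\bD$ by
\[
 \Phi(\mu)=(1-R(\mu)W)^{-1}\Phi^0\in B,\qquad
 \Theta(\mu)=i\kappa+(\Phi^0,W\Phi(\mu)).
\]
They satisfy $\norm{\Phi(\mu)}_B\les1$ and $\Theta(\mu)=i\kappa+O(\ep^2)$.

We compute $\Re\Theta$. Write $R=\operatorname{diag}(R_1,R_2)$,
$p=2|Q|^2\phi_0$ and $q=\bar Q^2\phi_0$. The number $(\Phi^0,W\Phi^0)$ is
imaginary, so the Neumann series gives
\[
 \Re\Theta(\mu)=\Re(q,R_2q)-\Re(p,R_1p)+O(\ep^6).
\]
The operators
\[
 R_1=(\mu+i(H_0-E))^{-1}(1-P_0),\qquad
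 R_2(1-P_c)=(\mu-i(H_0-E))^{-1}(1-P_c)
\]
are resolvents of skew-adjoint operators, taken at distance $\gtrsim1$ from
the spectrum. Their Hermitian parts are therefore $O(|\Re\mu|)=O(\ep)$, and
\[
 \Re\Theta(\mu)=-\Re\int_0^\infty e^{s(\mu+iE)}(q,e^{-isH_0}P_cq)\,ds
 +O(\ep^5).
\]
As $\ep\to0$, we have $\ep^{-2}q\to\phi_0\bar v^2$ in $A$, and
$\mu+iE\to i(2e_1-e_0)$ uniformly on $\bD$. We use \eqref{disp}, dominated
convergence, and the formula
$(x-i\rho)^{-1}=i\int_0^\infty e^{-is(x-i\rho)}ds$ to conclude that
\[
 \Re\Theta(\mu)=-\ep^4\big(\Lambda(\bar v)+o(1)\big)
 \qquad\text{uniformly on }\bD.
\]
By A4, $\Theta$ maps $\bD$ into itself. Brouwer's theorem gives a fixed point
$\mu$, and $-\Re\mu\gtrsim\ep^4$. As $\Re\mu<0$, the function
$\Phi=\Phi(\mu)=\Phi^0+R(\mu)W\Phi$ belongs to $H^2$, and
\[
 (\mu-L_0)\Phi=(\mu-i\kappa)\Phi^0+W\Phi-(\Phi^0,W\Phi)\Phi^0=W\Phi.
\]
It is nonzero since $(\Phi^0,\Phi)=1$, and \eqref{Phi} holds with
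$\Phi'=(\mu-L_0)^{-1}P'W\Phi$.
\end{proof}

In the resonant case let $\E_-=\operatorname{span}\{\Phi,\cC\Phi\}$. The
eigenvalues of $L$ on this space are $\mu$ and $\bar\mu$. In the non-resonant
case let $\E_-=0$ and, to keep a common notation, $\gamma=\ep^4$.

\subsection{Decay Estimates}

The following lemma is the main step of the proof.

\begin{lemma}\label{decay}
Let $\eta\in\E$ be $\om$-orthogonal to $\E_0+\E_1+\E_-$, and let
$\xi(t)=e^{tL}\eta$. Then
\begin{align}
 \sup_{t\ge0}\norm{\xi(t)}_2+\norm{\xi}_{L^2(0,\infty;B)}
 &\le C(\ep)\norm{\eta}_2,\label{L2}\\
 \sup_{t\ge0}\,\wei{t}^{3/2}\norm{\xi(t)}_B
 &\le C(\ep)\norm{\eta}_A.\label{AB}
\end{align}
\end{lemma}

\begin{proof}
\emph{Step 1.} We claim that every $u\in\E$ that is $\om$-orthogonal to
$\E_0+\E_1+\E_-$ satisfies
\begin{equation}\label{slave}
 \norm{u}_B\les\norm{P_cu}_B
 +\ep^2\int_0^\infty e^{-\gamma s}\norm{e^{sL_0}P_cu}_B\,ds.
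\end{equation}
Since $\Pi_1u=0$, \eqref{Pi.est} gives $\norm{P_1u}_2\les\ep^2\norm{u}_B$. In
the non-resonant case the same bound holds for $P_0u$. In the resonant case,
we insert \eqref{Phi} into $\om(\Phi,u)=0$ and find
\[
 \om(\Phi^0,u)=-\om(\Phi',u)
 +\int_0^\infty e^{s\bar\mu}\,\om(W\Phi,e^{sL_0}P_cu)\,ds.
\]
This identity controls $(\phi_0,u_1)$. The same identity for $\cC u$ controls
$(\phi_0,u_2)$. In both cases, then,
\[
 \norm{(P_0+P_1)u}_2\les\ep^2\norm{u}_B
 +\ep^2\int_0^\infty e^{-\gamma s}\norm{e^{sL_0}P_cu}_B\,ds.
\]
Adding $\norm{P_cu}_B$ and absorbing $\ep^2\norm{u}_B$ proves \eqref{slave}.

\emph{Step 2.} Let $m(t)=\norm{\xi(t)}_B$ and
$m_0(t)=\norm{e^{tL_0}P_c\eta}_B$. Both functions are continuous. Duhamel's
formula, \eqref{disp} and \eqref{W.est} give, for $s,t\ge0$,
\[
 \norm{e^{sL_0}P_c\xi(t)}_B\le m_0(t+s)
 +C\ep^2\int_0^t\wei{t+s-\tau}^{-3/2}m(\tau)\,d\tau.
\]
The flow preserves the orthogonality conditions, so \eqref{slave} applies to
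$u=\xi(t)$. We obtain
\begin{equation}\label{Volt}
 m(t)\le m_1(t)+\int_0^tK(t-\tau)m(\tau)\,d\tau,
\end{equation}
where
\begin{align*}
 m_1(t)&=Cm_0(t)+C\ep^2\int_0^\infty e^{-\gamma s}m_0(t+s)\,ds,\\
 K(t)&=C\ep^2\wei{t}^{-3/2}
 +C\ep^4\int_0^\infty e^{-\gamma s}\wei{t+s}^{-3/2}\,ds.
\end{align*}
Since $\gamma\gtrsim\ep^4$, we have $K(t)\les\wei{t}^{-3/2}$ and
\[
 \int_0^\infty K(t)\,dt
 \les\ep^2+\ep^4\int_0^\infty e^{-\gamma s}s^{-1/2}\,ds
 \les\ep^2+\ep^4\gamma^{-1/2}\les\ep^2.
\]
We take $\ep$ so small that $\int_0^\infty K\le1/6$. Young's inequality on
finite time intervals then gives
\begin{equation}\label{Young}
 \norm{m}_{L^p(0,\infty)}\le2\norm{m_1}_{L^p(0,\infty)},\qquad p=1,2.
\end{equation}

\emph{Step 3.} By \eqref{smooth} and Minkowski's inequality,
$\norm{m_1}_{L^2(0,\infty)}\le C(\ep)\norm{\eta}_2$. So the same bound holds
for $m$. As $L_0$ is skew-adjoint,
\[
 \frac{d}{dt}\norm{\xi}_2^2=2\Re(\xi,W\xi)\les\ep^2m(t)^2,
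\]
and \eqref{L2} follows by integration.

If $\eta\in A$, then $m_1(t)\le C(\ep)\wei{t}^{-3/2}\norm{\eta}_A$ by
\eqref{disp}. Hence $\norm{m}_{L^1(0,\infty)}\le C(\ep)\norm{\eta}_A$ by
\eqref{Young}. We split the integral in \eqref{Volt} at $\tau=t/2$. For
$\tau\le t/2$ we use the pointwise bound on $K$ and the integral of $m$, and
for $\tau\ge t/2$ we use the integral of $K$. This gives
\[
 \wei{t}^{3/2}m(t)\le C(\ep)\norm{\eta}_A
 +\frac{2^{3/2}}6\sup_{0\le\tau\le t}\wei{\tau}^{3/2}m(\tau).
\]
Taking the supremum over a finite interval and absorbing the last term proves
\eqref{AB}.
\end{proof}

Negative times are reached through the identity
$\sigma_1L_Q\sigma_1=-L_{\bar Q}$. Let $\E_+$ be the image under $\sigma_1$
of the space $\E_-$ associated with $\bar Q$. It is $\cC$-invariant, and it
is spanned by eigenfunctions of $L$ whose eigenvalues have positive real
part. The map $\sigma_1$ changes the sign of $\om$, and it carries the spaces
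$\E_0,\E_1$ of $\bar Q$ to those of $Q$. So Lemma~\ref{decay}, applied to
$\bar Q$, shows that \eqref{L2} holds for negative times when $\eta$ is
$\om$-orthogonal to $\E_0+\E_1+\E_+$.

\begin{theorem}[Invariant subspaces]\label{split}
We have $\E=\E_0\oplus\E_1\oplus\E_-\oplus\E_+\oplus\E_c$. Each summand is
invariant under $\cC$ and $e^{tL}$, and $\E_1$ is $\om$-orthogonal to the
others. For $\eta\in\E_c\cap H^2$,
\begin{align}
 \norm{e^{tL}\eta}_{H^2}&\le C(\ep)\norm{\eta}_{H^2},&&t\in\R,\label{H2}\\
 \norm{e^{tL}\eta}_Y&\le C(\ep)\wei{t}^{-3/2}\norm{\eta}_{W^{2,1}\cap H^2},
 &&t\ge0.\label{Y}
\end{align}
\end{theorem}

\begin{proof}
Let $\E_d=\E_0\oplus\E_1\oplus\E_-\oplus\E_+$. The sum is direct because the
four spaces belong to disjoint sets of eigenvalues. Let $X$ be the
$\om$-orthogonal complement of $\E_d$. It is invariant and has codimension
$\dim\E_d$. For $\eta\in X$, the bound \eqref{L2} holds in both time
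directions. In particular $\int_\R\norm{e^{tL}\eta}_B^2\,dt<\infty$, so $X$
contains no eigenfunction of $L$.

It follows that the finite-dimensional invariant space $X\cap\E_d$ is zero,
and so $\E=\E_d\oplus X$. It also follows that the $X$ component of any
generalized eigenfunction is zero. Thus $\E_d$ is the span of all generalized
eigenfunctions, and $X=\E_c$. The orthogonality statement follows from
Lemma~\ref{gap} and the definition of $\E_c$.

Finally, if $\eta\in\E_c\cap H^2$, then $L\eta\in\E_c$. Since $V$ and $W$ are
bounded multipliers,
\[
 \norm{u}_{H^2}\sim\norm{u}_2+\norm{Lu}_2,\qquad
 \norm{u}_Y\les\norm{u}_B+\norm{Lu}_B,\qquad
 \norm{Lu}_A\les\norm{u}_{W^{2,1}\cap H^2}.
\]
We obtain \eqref{H2} and \eqref{Y} by applying \eqref{L2} and \eqref{AB} to
$\eta$ and to $L\eta$.
\end{proof}

\section{Proof of Theorem \ref{m-theorem}}\label{prom}

One argument now covers both branches, and both the resonant and non-resonant
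cases. In this section $\ep$ is fixed, constants may depend on it, and all
functions are scalar.

\subsection{The Inhomogeneous Linear Equation}

By Lemma~\ref{neutral} and Theorem~\ref{split},
\[
 L^2=N\oplus\E_-\oplus M,\qquad M=N'\oplus\E_0\oplus\E_+\oplus\E_c,
\]
where each space now stands for the scalar functions in it. Write
$f=f_N+f_-+f_M$ accordingly. The first two spaces are finite-dimensional
subspaces of $H^2$, so all three projections are bounded on $H^2$. The space
$N$ is $\om$-orthogonal to $\E_-\oplus M$. For $t\ge0$, in the operator norm
of $H^2$,
\begin{equation}\label{dich}
 \norm{e^{t\cL}|_{\E_-}}\les e^{-\gamma t},\qquad
 \norm{e^{-t\cL}|_M}\les1.
\end{equation}
Fix a basis $Z_1,\dots,Z_d$ of $T$. Let $\cF$ be the Banach space of
$f\in C([0,\infty);H^2)$ for which the norm
\[
 \norm{f}_\cF=\sup_{t\ge0}\wei{t}^{5/2}\norm{f(t)}_{H^2}
 +\sup_{t\ge0}\wei{t}^2\sum_{j=1}^d
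 \Big|\int_t^\infty\om(Z_j,f(s))\,ds\Big|
\]
is finite.

\begin{lemma}\label{lin}
For $f\in\cF$ there are functions $r\in C^1([0,\infty);T)$ and
$w\in C([0,\infty);H^2)\cap C^1([0,\infty);L^2)$, depending linearly on $f$,
such that $\dot w+\dot r=\cL w+f$ and
\[
 \wei{t}|r(t)|+\wei{t}^2|\dot r(t)|+\wei{t}^{3/2}\norm{w(t)}_{H^2}
 \les\norm{f}_\cF.
\]
\end{lemma}

\begin{proof}
Define
\begin{gather*}
 n(t)=-\int_t^\infty f_N(s)\,ds,\qquad r(t)=-\int_t^\infty\cL n(s)\,ds,\\
 w(t)=n(t)+\int_0^te^{(t-s)\cL}f_-(s)\,ds
 -\int_t^\infty e^{(t-s)\cL}f_M(s)\,ds.
\end{gather*}
The bound on $w$ follows from \eqref{dich}. We have
$\om(Z_j,n(t))=-\int_t^\infty\om(Z_j,f)\,ds$. So Lemma~\ref{neutral}(ii)
shows that $\dot r=\cL n$ lies in $T$ and that
$|\dot r|\les\wei{t}^{-2}\norm{f}_\cF$. The bound on $r$ follows by
integration. Finally, $\dot w=\cL(w-n)+f=\cL w+f-\dot r$.
\end{proof}

\subsection{The Fixed Point}

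Let $\xi(t)=e^{t\cL}\eta_\infty$. Given $f$ with $\norm{f}_\cF\le\delta$,
take $r$ and $w$ from Lemma~\ref{lin} and put $h=\xi+w$. Then
\begin{equation}\label{h.eqn}
 \dot h+\dot r=\cL h+f.
\end{equation}
By \eqref{prod}, \eqref{H2} and \eqref{Y},
\begin{equation}\label{apriori}
 \wei{t}|r|+\wei{t}^2|\dot r|+\wei{t}^{3/2}\norm{h}_Y+\norm{h}_{H^2}
 +\wei{t}^{5/2}\norm{f}_{H^2}\les\delta.
\end{equation}
For small $\delta$ we may therefore define
\[
 \psi(t)=e^{-iEt}\,[Q_{r(t)}+h(t)].
\]
Write $\cL_r=\cL_{Q_r}$, and let $DQ_r:T\to H^2\cap L^1$ be the derivative of
$r\mapsto Q_r$. Since $Q_r$ solves \eqref{Q.eqn}, the function $\psi$ solves
\eqref{NSE} exactly when
\[
 DQ_r\dot r+\dot h=\cL_rh+F_r(h),\qquad
 F_r(h):=-i\la(2Q_r|h|^2+\bar Q_rh^2+|h|^2h).
\]
In view of \eqref{h.eqn}, this is the fixed point equation
\[
 f=\Omega(f):=(\cL_r-\cL)h+F_r(h)+(\dot r-DQ_r\dot r).
\]

\begin{lemma}\label{contr}
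If $\delta$ is small and $\norm{f}_\cF,\norm{\tilde f}_\cF\le\delta$, then
\[
 \norm{\Omega(f)}_\cF\les\delta^2,\qquad
 \norm{\Omega(f)-\Omega(\tilde f)}_\cF\les\delta\norm{f-\tilde f}_\cF.
\]
\end{lemma}

\begin{proof}
The operator $\cL_r-\cL$ multiplies $h$ and $\bar h$ by functions that are
$O(|r|)$ in $H^2$. So \eqref{prod} and \eqref{apriori} give
\begin{align*}
 \norm{(\cL_r-\cL)h}_{H^2}&\les|r|\,\norm{h}_Y\les\delta^2\wei{t}^{-5/2},\\
 \norm{F_r(h)}_{H^2}&\les(1+\norm{h}_{H^2})\norm{h}_Y^2
 \les\delta^2\wei{t}^{-3},\\
 \norm{\dot r-DQ_r\dot r}_{H^2}&\les|r|\,|\dot r|\les\delta^2\wei{t}^{-3}.
\end{align*}
This bounds the first part of $\norm{\Omega(f)}_\cF$. It also bounds the
contribution of the last two terms of $\Omega(f)$ to the second part.

It remains to show, for $Z=Z_j$, that
\begin{equation}\label{bad}
 \Big|\int_t^\infty\om\big(Z,(\cL_r-\cL)h\big)\,ds\Big|
 \les\delta^2\wei{t}^{-2}.
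\end{equation}
Differentiating \eqref{Q.eqn} along the family $Q_r$ gives
$\cL_r(DQ_rZ)=0$. By \eqref{ham}, both $\om(DQ_rZ,\cL_rh)$ and
$\om(Z,\cL h)$ vanish. Put $U=Z-DQ_rZ$, so that $\norm{U}_A\les|r|$ and
$\norm{\dot U}_A\les|\dot r|$. Using \eqref{h.eqn}, we get
\begin{align*}
 \om\big(Z,(\cL_r-\cL)h\big)&=\om(U,\cL_rh)\\
 &=\frac{d}{dt}\,\om(U,h)-\om(\dot U,h)
 +\om\big(U,(\cL_r-\cL)h+\dot r-f\big).
\end{align*}
By \eqref{apriori}, we have
$|\om(U,h)|\les|r|\,\norm{h}_B\les\delta^2\wei{t}^{-5/2}$, and the last two
terms are $O(\delta^2\wei{t}^{-3})$. Integration gives \eqref{bad}. Hence
$\norm{\Omega(f)}_\cF\les\delta^2$.

For the second estimate, recall that $r$ and $w$ are linear in $f$ and that
$\xi$ is fixed. So the differences of $r,\dot r,h,f$ corresponding to $f$ and
$\tilde f$ satisfy \eqref{apriori} with $\norm{f-\tilde f}_\cF$ in place of
$\delta$. By Taylor's formula, each of $\cL_r-\cL$, $\mathrm{id}-DQ_r$ and
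$U$ can be written as $J(r)r$ with $J$ smooth. Also
$\dot U=-D^2Q_r(\dot r,Z)$. Thus every term estimated above is a real
multilinear expression in at least two factors taken from $r,\dot r,h,f$,
with a coefficient that depends smoothly on $r$. We replace the factors and
the coefficient one at a time. The same estimates then hold for the
difference, with one factor $\delta$ replaced by $\norm{f-\tilde f}_\cF$.
\end{proof}

For small $\delta$, Lemma~\ref{contr} shows that $\Omega$ is a contraction of
the ball $\norm{f}_\cF\le\delta$. Its fixed point satisfies
$\norm{f}_\cF\les\delta^2$, and the corresponding $\psi$ solves \eqref{NSE}.
By Lemma~\ref{lin},
\[
 \norm{\psi(t)-e^{-iEt}[Q+\xi(t)]}_{H^2}
 \le\norm{Q_{r(t)}-Q}_{H^2}+\norm{w(t)}_{H^2}\les\delta^2\wei{t}^{-1},
\]
which is \eqref{main.est}. Finally, $\xi(t)$ is bounded in $L^2$ by
\eqref{H2}, and it tends to zero in $L^\infty$ by \eqref{prod} and \eqref{Y}.
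So it tends to zero in $L^p$ for $2<p\le\infty$. Since $H^2\subset L^p$, the
last assertion of Theorem~\ref{m-theorem} follows. \hfill$\Box$

\end{document}
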